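\documentclass{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\snet}{\mathcal{S}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\bfe}[1]{\textbf{\emph{#1}}}

\title{Social Network Games: One Triangle Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a social network game each agent adopts one of several products, or
none, and gains from the neighbours who make the same choice. Simon and
Apt proved that it is NP-complete to decide whether such a game has a
pure Nash equilibrium, and likewise for equilibria in which some agent,
or every agent, adopts a product.

We prove all three statements by one short reduction from PARTITION.
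The network consists of source nodes attached to a single directed
triangle, and its equilibria can be read off from three lines of
payoffs. In particular, hardness holds with only three non-source
nodes. With two such nodes a Nash equilibrium always exists.
\end{abstract}

\section{Introduction}

\subsection{Background}

Threshold models describe how a product spreads among agents who
influence each other. Apt and Markakis~\cite{AM11} proposed such a model
with several competing products, and Simon and Apt~\cite{SA15} turned it
into a strategic game. Agreement with a neighbour never hurts a player
in this game, and yet a pure Nash equilibrium can fail to exist. The
main theorem of~\cite{SA15} says that deciding whether one exists is
NP-complete.

\subsection{Motivation}

The proof in~\cite{SA15} lets the source nodes divide a list of numbers
between two products. Each product has its own counting node, which must
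adopt it if it receives more than half of the total. Each counting node
feeds its own copy of a triangle gadget. An inspection of eight joint
strategies shows that a gadget has no equilibrium once its counting node
adopts the product. Equilibria in which everybody adopts a product
require a separate reduction.

The gadget is duplicated because two inequalities have to be enforced.
Our starting point is that one player can enforce both: if a best
response pays him $0$, then \emph{all} his alternatives pay at most $0$.
So we attach the numbers directly to one node of one triangle, and let
the other two nodes react to both products in the same way. This removes
the two counting nodes and the second gadget, and one walk around the
triangle replaces the list of cases. We also let the player obtain the
payoff $0$ from an actual product, which removes the separate reduction.

\subsection{Related work}

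The closest work is~\cite{SA15}. We take two ideas from it: the encoding
of PARTITION by source nodes, which goes back to~\cite{AM11}, and the
triangle whose nodes copy their predecessor when they can and otherwise
follow a source node. None of its results is used in our proofs.

Apt and Simon~\cite{AS13} proved NP-completeness for the variant in which
abstaining is forbidden, again with two counting nodes and two triangles.
Apt, Simon and Wojtczak~\cite{ASW16,ASW22} proved it for the closely
related coordination games on directed graphs, which have no thresholds.
Their reduction is from 3-SAT and uses a nine-node gadget for each
clause. It also covers unweighted graphs, which ours does not.

A single directed triangle that can be stabilised only by a balanced
colouring appears in the work of Kun, Powers and Reyzin~\cite{KPR13} on
anti-coordination games. There, too, the balance is tested by two nodes
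outside the triangle.

\subsection{Plan of the paper and summary of the results}

Section~\ref{sec:prelim} fixes the definitions.
Section~\ref{sec:general} contains the whole proof of the main theorem.
The later sections are supplements: Section~\ref{sec:poly} recovers the
consequence for polymatrix games, and Section~\ref{sec:special} shows
that three non-source nodes cannot be reduced to two and already give
strong NP-completeness. Section~\ref{sec:conc} compares the old and the
new reduction.

\section{Preliminaries}
\label{sec:prelim}

The definitions are those of~\cite{SA15}. We write $[\varphi]$ for $1$
if the condition $\varphi$ holds and for $0$ otherwise.

\subsection{Strategic games}

Each player $i$ of a game has a set of strategies and a payoff function
$p_i$. A \bfe{joint strategy} $s$ selects a strategy $s_i$ for every
player, and $(t,s_{-i})$ results from $s$ by replacing $s_i$ with $t$.
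A strategy $t$ that maximises $p_i(t,s_{-i})$ is a \bfe{best response}
of player $i$. If every $s_i$ is a best response, then $s$ is a
\bfe{Nash equilibrium}.

\subsection{Social networks}

A \bfe{network} $\snet$ is a finite directed graph without self loops,
together with the following data:
\begin{itemize}
\item a weight $w_{ji}\in[0,1]$ for each edge $j\to i$, such that the
  weights entering any node add up to at most $1$,
\item a finite non-empty set $P(i)$ of \bfe{products} for each node $i$,
\item a \bfe{threshold} $\theta(i,t)\in(0,1]$ for each node $i$ and each
  $t\in P(i)$.
\end{itemize}
We put $w_{ji}=0$ when there is no edge $j\to i$. A node without incoming
edges is a \bfe{source node}. In decision problems the weights and
thresholds are rational numbers written in binary.

\subsection{Social network games}

The players of the game $\game(\snet)$ are the nodes of $\snet$. Node $i$
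chooses from $P(i)\cup\{t_0\}$, where $t_0$ stands for abstaining and
always pays $0$. A product $t\in P(i)$ pays a fixed constant $c_0>0$ if
$i$ is a source node, and otherwise pays
\[
p_i(t,s_{-i})=\sum_{j\neq i} w_{ji}\,[s_j=t]-\theta(i,t).
\]
Thus the best responses of a source node are exactly its products.

A Nash equilibrium is \bfe{non-trivial} if some player chooses a product
in it, and \bfe{determined} if all players do.

\section{Nash equilibria: general case}
\label{sec:general}

The following statement comprises Theorems~1 and~3 of~\cite{SA15}.

\begin{theorem}\label{thm:main}
Given a network $\snet$, each of the following questions is NP-complete.
Does $\game(\snet)$ have a Nash equilibrium? Does it have a non-trivial
one? Does it have a determined one?
\end{theorem}

We begin by describing the network and listing its payoffs.

\begin{example}\label{exa:net}
Let $a_1,\ldots,a_n$ be positive rationals with sum $2$, and let
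$B=\{t_1,t_2\}$. The network in Figure~\ref{fig:net} has the source nodes
$1,\ldots,n$, each with the product set $B$, and two more source nodes,
with $P(u)=\{t_3\}$ and $P(v)=\{t_4\}$. On the triangle
\[
P(x)=B\cup\{t_4\},\qquad P(y)=B\cup\{t_3\},\qquad P(z)=\{t_3,t_4\}.
\]
We express weights, thresholds and payoffs in units of $\frac15$. Every
threshold is one unit. The weights entering each of $x,y,z$ add up to
five units, so this is a legal network.

\begin{figure}[ht]
\centering
$\xymatrix@R=24pt @C=32pt{
 & 1 \ar[dr]_{a_1} & \cdots & n \ar[dl]^{a_n} & \\
 & & x \ar[dl]_{3} & & v \ar[ll]_{1} \ar[dl]^{2} \\
u \ar[r]_{2} & y \ar[rr]_{3} & & z \ar[ul]^{2} &
}$
\caption{\label{fig:net}The network, with weights in units of $\frac15$}
\end{figure}

Suppose that every source node chooses a product in $s$. For $t\in B$ let
$L(t)=\sum_{i=1}^n a_i\,[s_i=t]$, so that $L(t_1)+L(t_2)=2$. The products
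then pay as follows, where $t$ ranges over $B$:
\begin{align*}
p_x(t,s_{-x})&=L(t)-1,           & p_x(t_4,s_{-x})&=2\,[s_z=t_4],\\
p_y(t,s_{-y})&=3\,[s_x=t]-1,     & p_y(t_3,s_{-y})&=1,\\
p_z(t_3,s_{-z})&=3\,[s_y=t_3]-1, & p_z(t_4,s_{-z})&=1.
\end{align*}
So $y$ and $z$ have unique best responses. That of $y$ is $s_x$ if
$s_x\in B$, and $t_3$ otherwise. That of $z$ is $t_3$ if $s_y=t_3$, and
$t_4$ otherwise. \hfill$\Box$
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three problems are in NP: guess a joint strategy of the required
type and test every unilateral deviation.

For hardness we use the NP-complete problem PARTITION~\cite{GJ79}. After
scaling, it asks whether given positive rationals $a_1,\ldots,a_n$ with
sum $2$ can be split into two groups of sum $1$. From these numbers we
build, in polynomial time, the network of Example~\ref{exa:net}.

Let $s$ be a Nash equilibrium, so every source node chooses a product.
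If $s_x\in B$, then $s_y=s_x$ and hence $s_z=t_4$. Node $x$ then earns at
most $1$ and could earn $2$ with $t_4$, a contradiction. So
$s_x\in\{t_0,t_4\}$. Hence $s_y=s_z=t_3$, and $x$ earns $0$. As $x$
cannot gain by moving to $t_1$ or $t_2$, we have $L(t_1)\le1$ and
$L(t_2)\le1$. These two numbers add up to $2$, so the choices of the
nodes $1,\ldots,n$ solve PARTITION.

Conversely, given a solution of PARTITION, let the source nodes choose
products so that $L(t_1)=L(t_2)=1$, and put
$(s_x,s_y,s_z)=(t_4,t_3,t_3)$. The source nodes, $y$ and $z$ play best
responses, and every strategy of $x$ pays $0$. So $s$ is a determined
Nash equilibrium, and in particular a non-trivial one.

Each of the three questions thus has the same answer as the instance of
PARTITION.
\end{proof}

\section{Polymatrix games}
\label{sec:poly}

A finite game is a \bfe{polymatrix game} if its payoffs are given in the
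form $p_i(s)=\sum_{j\ne i}a^{ij}(s_i,s_j)$. The next result and the
translation that proves it are from~\cite{SA15}. We include them for
completeness.

\begin{corollary}
The existence of a Nash equilibrium in a polymatrix game is an
NP-complete problem.
\end{corollary}

\begin{proof}
Membership in NP follows as before. Take a network with $m>1$ nodes. The
value of $c_0>0$ does not affect the equilibria, so let $c_0=1$. Put
$g_i(t_0)=0$. For $t\in P(i)$ put $g_i(t)=1$ if $i$ is a source node and
$g_i(t)=-\theta(i,t)$ otherwise. Then
\[
a^{ij}(s_i,s_j)=w_{ji}\,[s_i=s_j\neq t_0]+\frac{g_i(s_i)}{m-1}
\]
presents the game of this network as a polymatrix game, and
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Nash equilibria: special cases}
\label{sec:special}

Our reduction uses three non-source nodes. We now look at networks in
which the number of such nodes is bounded.

\subsection{Two non-source nodes}

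No reduction to the existence of a Nash equilibrium can manage with fewer
than three. The following fact is implicit in the treatment of two player
games in~\cite{SA15}. We derive it from a weighted potential in the sense
of Monderer and Shapley~\cite{MS96}.

\begin{theorem}
If $\snet$ has at most two non-source nodes, then $\game(\snet)$ has a
Nash equilibrium.
\end{theorem}

\begin{proof}
Fix a product for each source node. If at most one node remains, give it
a best response. Otherwise call the remaining nodes $1$ and $2$. Their
payoffs have the form
\[
p_i(s)=f_i(s_i)+\alpha_i\,[s_1=s_2\ne t_0],\qquad \alpha_i\ge0 .
\]
If some $\alpha_i$ is $0$, let node $i$ maximise $f_i$ and let the other
node play a best response. If both are positive, choose $(s_1,s_2)$ to
maximise
\[
f_1(s_1)/\alpha_1+f_2(s_2)/\alpha_2+[s_1=s_2\ne t_0].
\]
A deviation of node $i$ changes $p_i$ by $\alpha_i$ times the change in
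this expression, so it is not profitable.
\end{proof}

\subsection{Three non-source nodes}

Node $x$ can test any number of inequalities at once. This gives a
stronger form of hardness on the same graph.

\begin{theorem}
The three problems of Theorem~\ref{thm:main} remain NP-complete for
networks with three non-source nodes in which the numerators and
denominators of all weights and thresholds are written in unary.
\end{theorem}

\begin{proof}
Consider the following question: given $k\ge2$ and positive integers
$D,b_1,\ldots,b_n$ with $\sum_i b_i=kD$, can the $b_i$ be split into $k$
groups of sum $D$? It contains 3-PARTITION, so it is NP-hard even for
unary input~\cite{GJ79}.

In Example~\ref{exa:net} put $a_i=b_i/D$, let $B$ consist of $k$ products
other than $t_3$ and $t_4$, take $\frac1{2k+1}$ as the unit, and give the
edge $z\to x$ the weight of $k$ units. At most $2k+1$ units enter each
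node. All weights and thresholds are multiples of $\frac{1}{(2k+1)D}$, so
the network has polynomial size in unary.

In the list of payoffs only one formula changes, to
$p_x(t_4,s_{-x})=k\,[s_z=t_4]$. A product from $B$ pays $x$ at most
$k-1$. So, as before, in a Nash equilibrium $s_x\notin B$, node $x$ earns
$0$, and $L(t)\le1$ for all $t\in B$. These $k$ numbers add up to $k$,
hence all equal $1$. Conversely, if they all equal $1$, then
$(s_x,s_y,s_z)=(t_4,t_3,t_3)$ completes the choices of the source nodes
to a determined Nash equilibrium.
\end{proof}

\section{Concluding remarks}
\label{sec:conc}

\subsection{Summary of the results}

The table compares the two reductions to the existence of a Nash
equilibrium on an instance of PARTITION with $n$ numbers.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & \cite{SA15} & Section~\ref{sec:general}\\
\hline
nodes                          & $n+12$  & $n+5$\\
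edges                          & $2n+12$ & $n+6$\\
non-source nodes               & 8       & 3 (optimal)\\
triangles                      & 2       & 1\\
products                       & 4       & 4\\
separate non-existence proof   & 8 cases & not needed\\
covers determined equilibria   & no      & yes\\
\hline
\end{tabular}
\end{center}

\subsection{Final comments}

A game without a Nash equilibrium now comes out of the reduction as a
special case: take $n=1$ and $a_1=2$ in Example~\ref{exa:net}.

The proof of Theorem~\ref{thm:main} never relies on a deviation to $t_0$,
and the equilibrium it constructs does not use $t_0$. It therefore stays
valid when $t_0$ is deleted from all strategy sets. So the same network
also proves NP-completeness for games with obligatory product selection,
which is Theorem~6 of~\cite{AS13}.

\end{document}
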